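\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Monotonicity for $Z$-polynomials of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $Z$-polynomial of a convex polytope is palindromic, and it is conjectured to be unimodal. We prove that, in every dimension, its coefficients increase up to five twelfths of its degree. We also prove the conjecture in dimension at most $16$. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex polytope of dimension $d$. We count $\emptyset$ and $P$ among its faces, and we set $\rk F=\dim F+1$ and $r=d+1$. The \emph{toric $g$-polynomial} $g_P(t)=\sum_a g_a(P)t^a$ of Stanley \cite{St87} is determined by $g_\emptyset=1$ and, for nonempty $P$, by the conditions
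\begin{equation}\label{eq:g}
\deg g_P<r/2,\qquad t^rg_P(1/t)=\sum_{F\le P}g_F(t)(t-1)^{r-\rk F}.
\end{equation}
Its coefficients are nonnegative by Karu's hard Lefschetz theorem \cite{Karu}.

Each face $F$ of $P$ corresponds to a face $F^*$ of the polar polytope $P^*$, of rank $r-\rk F$. The \emph{$Z$-polynomial} of $P$, introduced by Proudfoot \cite{Pr}, is
\[
Z_P(t)=\sum_{F\le P}t^{\rk F}g_F(1/t)\,g_{F^*}(t)=z_0+z_1t+\dots+z_rt^r .
\]
It satisfies $z_j=z_{r-j}\ge0$ and $Z_{P^*}=Z_P$. We set $z_{-1}=0$.

\begin{example}
If $P$ is a simplex, then $Z_P=(1+t)^r$. If $P$ is an $n$-gon, then $Z_P=1+(2n-3)t+(2n-3)t^2+t^3$.
\end{example}

Ferroni and Riccardi \cite{FR} identified $Z_P$ with the toric $h$-polynomial of the \emph{abstract antiprism} of $P$. This is the lattice of intervals in the face lattice of $P$, ordered by reverse inclusion. The following statement is therefore a case of Stanley's conjecture \cite{St87} that toric $h$-polynomials of Gorenstein* lattices are unimodal.

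\begin{conjecture}\label{conj}
For every convex polytope, $z_0\le z_1\le\dots\le z_{\lfloor r/2\rfloor}$.
\end{conjecture}

We do not prove Conjecture~\ref{conj} in full. Our main result gives, asymptotically, five sixths of the conjectured inequalities, with no hypothesis on $P$.

\begin{theorem}\label{thm:main}
For every convex polytope, $z_{j-1}\le z_j$ whenever $1\le j\le(5r+3)/12$.
\end{theorem}

In the remaining range we can compare coefficients that are not too close together.

\begin{theorem}\label{thm:coarse}
For every convex polytope and all $0\le i<j\le r/2$,
\[
\frac{z_j}{\binom rj}\ \ge\ \frac{r-2i}{r-i}\cdot\frac{z_i}{\binom ri}.
\]
In particular, $z_i\le z_j$ if $j-i\ge\sqrt{r\log r}$. If $i\le(\frac12-\varepsilon)r$ for some $\varepsilon>0$, then it suffices that $j-i\ge\frac1\varepsilon\log\frac1{2\varepsilon}$.
\end{theorem}

The last inequality of Conjecture~\ref{conj} also holds in every dimension; see Proposition~\ref{prop:middle}. Combining it with Theorem~\ref{thm:main} and its proof gives the following.

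\begin{corollary}\label{cor:low}
Conjecture~\ref{conj} holds if $d\le16$, and also if $d=18$ or $d=20$.
\end{corollary}

If the abstract antiprism of $P$ is the face lattice of a polytope, then Conjecture~\ref{conj} for $P$ follows from \cite{FR} and \cite{Karu}. This argument is not available in general, because Dobbins \cite{Dob} constructed polytopes whose abstract antiprism is not polytopal. For such $P$ there is no ample class to serve as a Lefschetz operator. The situation differs from that of matroids, whose $Z$-polynomials are Hilbert series of modules satisfying hard Lefschetz \cite{BHMPW}.

We never apply hard Lefschetz to the antiprism. We apply it to each face $F$ and each dual face $F^*$, and obtain an inequality between the $g$-polynomial of a polytope and those of its facets (Proposition~\ref{prop:facets}). A weighted count of the cover relations of the face lattice can then be bounded from below using the dual faces, and from above using the faces. The theorems follow by comparing these two bounds.

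\section{Facets and a rank count}

In this section we recall what we need about the intersection cohomology of fans, and we prove the inequality on which the rest of the paper is based.

\subsection{Intersection cohomology}

Let $Q$ be a polytope of rank $n\ge2$ in a real vector space $V$ of dimension $n-1$, with the origin in its interior. Let $S=\operatorname{Sym}V^*$, with linear forms in degree $1$. For a facet $F$ of $Q$, let $\ell_F\in V^*$ be the linear form which equals $1$ on $F$.

Let $L$ be the module of global sections of the minimal extension sheaf on the fan over the proper faces of $Q$. Let $L_F$ be the module of sections over the cone spanned by a facet $F$. These are graded $S$-modules, and restriction embeds $L$ in $\bigoplus_FL_F$.

\begin{proposition}[\cite{BBFK,BL,Karu}]\label{prop:IH}
Set $\overline L=L/V^*L$.
\begin{enumerate}
\item Each $L_F$ is free over $S$, with $g_b(F)$ generators in degree $b$.
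\item The module $L$ is free over $S$, and the Hilbert series of $\overline L$ is
\[
\sum_bg_b(Q)\,(t^b+t^{b+1}+\dots+t^{n-1-b}).
\]
\item The operator $\ell$ which acts on each $L_F$ as multiplication by $\ell_F$ preserves $L$. For $b\le(n-1)/2$, the map $\ell^{\,n-1-2b}\colon\overline L^{\,b}\to\overline L^{\,n-1-b}$ is an isomorphism.
\end{enumerate}
\end{proposition}

\subsection{An inequality for facets}

We write $F\lessdot Q$ if $F$ is a facet of $Q$. The only facet of a point is $\emptyset$.

\begin{proposition}\label{prop:facets}
Let $Q$ be a polytope of rank $n\ge1$, and let $\psi$ be a weakly decreasing real function on $\{0,\dots,\lfloor(n-1)/2\rfloor\}$. Then
\[
\sum_{F\lessdot Q}\sum_b\psi(b)\,g_b(F)\ \ge\ \sum_b\psi(b)\,(n-2b)\,g_b(Q).
\]
If $\psi$ is weakly increasing, then the opposite inequality holds.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:g} at $t=1$ shows that equality holds when $\psi$ is constant. This covers $n=1$. For $n\ge2$ it remains to treat the indicator function of $\{b\le q\}$, because every weakly decreasing function is a constant plus a nonnegative combination of such indicators. The last assertion then follows by replacing $\psi$ with $-\psi$.

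By Proposition~\ref{prop:IH}, the primitive part of $\overline L^{\,b}$ has dimension $g_b(Q)$. Lift a basis of it to a set $\mathcal E_b\subset L^b$. The elements
\[
\ell^ie,\qquad e\in\mathcal E_b,\quad 0\le i<n-2b,
\]
map to a basis of $\overline L$, so they form an $S$-basis of $L$.

Let $L_{F,\le q}\subseteq L_F$ be the submodule generated by the elements of degree at most $q$. It is free of rank $\sum_{b\le q}g_b(F)$. If $e\in\mathcal E_b$ and $b\le q$, then $(\ell^ie)|_F=\ell_F^i\cdot e|_F$ lies in $L_{F,\le q}$ for every $i$. Hence $\bigoplus_FL_{F,\le q}$ contains $\sum_{b\le q}(n-2b)g_b(Q)$ elements which are linearly independent over $S$. Comparing ranks proves the inequality.
\end{proof}

\begin{example}
Take $Q=P$ with $d\ge2$, and let $\psi$ be the indicator function of $\{0,1\}$. Write $f_{0,d-1}$ for the number of incidences between vertices and facets. We obtain
\[
f_{0,d-1}\ge(d-1)(f_0+f_{d-1})-(d+1)(d-2).
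\]
For simplicial $P$ this is Barnette's lower bound on the number of facets \cite{Bar}.
\end{example}

\section{Proofs of the main results}

We first write the coefficients of $Z_P$ as weighted counts of decorated faces, and we prove two lemmas about these counts.

\subsection{Decorated faces}

A \emph{decorated face} of $P$ is a triple $(F,a,b)$, where $F$ is a face and $a,b\ge0$ are integers such that the \emph{weight} $w=g_a(F)g_b(F^*)$ is nonzero. To a decorated face we attach the numbers
\[
k=\rk F,\qquad \lambda=k-a+b,\qquad m=k-2a,\qquad m^*=r-k-2b.
\]
We call $\lambda$ its \emph{level}. Sums written as $\sum_{\lambda=i}$ or $\sum_{\lambda\le j}$ run over decorated faces, so $z_i=\sum_{\lambda=i}w$. We have
\begin{equation}\label{eq:m}
m=\lambda-a-b,\qquad m^*=m+r-2\lambda .
\end{equation}
Both $m$ and $m^*$ are nonnegative. Moreover $m=0$ exactly when $F=\emptyset$, and $m^*=0$ exactly when $F=P$.

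\begin{lemma}\label{lem:flow}
For every $0\le j<r$,
\begin{align}
(j+1)z_{j+1}&\ge\sum_{i\le j}(r-2i)z_i,\label{eq:flow1}\\
z_{j+1}&\ge\sum_{\lambda\le j}w\,\frac{r-2\lambda-1}{m+1}.\label{eq:flow2}
\end{align}
\end{lemma}

\begin{proof}
For $0\le k<r$, let $\phi_k(a,b)$ be a function of the integers $0\le a\le k/2$ and $b\ge0$. Assume that it is weakly increasing in $a$ and weakly decreasing in $b$. Consider the following sum over all cover relations of the face lattice:
\[
E=\sum_{F\lessdot G}\ \sum_{a,b}g_a(F)\,g_b(G^*)\,\phi_{\rk F}(a,b).
\]
For fixed $F\ne P$ and $a$, the polytopes $G^*$ are the facets of $F^*$. Proposition~\ref{prop:facets} for $F^*$ therefore bounds $E$ from below. For fixed $G\neq\emptyset$ and $b$, Proposition~\ref{prop:facets} for $G$ bounds $E$ from above. As sums over decorated faces, the two bounds are
\begin{equation}\label{eq:double}
\sum_{F\ne P}w\,m^*\phi_k(a,b)\ \le\ E\ \le\ \sum_{F\ne\emptyset}w\,m\,\phi_{k-1}(a,b).
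\end{equation}

First let $\phi_k$ be the indicator function of $\{k-a+b\le j\}$. Then \eqref{eq:double} gives $\sum_{\lambda\le j}wm^*\le\sum_{\lambda\le j+1}wm$. By \eqref{eq:m},
\[
\sum_{i\le j}(r-2i)z_i\le\sum_{\lambda=j+1}wm\le(j+1)z_{j+1}.
\]

Next let $\phi_k$ be the same indicator function divided by $k-2a+1$. This has the required monotonicity, and \eqref{eq:double} gives
\[
\sum_{\lambda\le j}w\,\frac{m+r-2\lambda}{m+1}\le\sum_{\lambda\le j+1}w .
\]
Subtracting $\sum_{\lambda\le j}w$ from both sides gives \eqref{eq:flow2}.
\end{proof}

To use \eqref{eq:flow2}, we need to know that $m$ is small on average. We prove this after averaging over both $P$ and $P^*$. Let $\sum'$ denote a sum over the disjoint union of the decorated faces of $P$ and those of $P^*$, and set
\[
A_i=\sideset{}{'}\sum_{\lambda=i}wa,\qquad B_i=\sideset{}{'}\sum_{\lambda=i}wb .
\]
These numbers are nonnegative, and $A_{-1}=0$.

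\begin{lemma}\label{lem:moment}
For every $0\le i\le r$, we have $B_i-A_{i-1}=iz_i-(r-i+1)z_{i-1}$.
\end{lemma}

\begin{proof}
For a polytope $Q$ of rank $n$, set
\[
\Phi_Q(t)=\frac{t^ng_Q(1/t)}{(1-t)^n},\qquad \Psi_Q(t)=\frac{g_Q(t)}{(1-t)^n}.
\]
Replacing $t$ by $1/t$ in \eqref{eq:g} gives
\begin{equation}\label{eq:PsiPhi}
\Psi_Q=\sum_{F\le Q}\Phi_F .
\end{equation}
Define
\[
H_P(s,t)=\sum_{F\le P}\Phi_F(s)\Psi_{F^*}(t)=\sum_{(F,a,b)}\frac{w\,s^{k-a}t^b}{(1-s)^k(1-t)^{r-k}},
\]
so that $H_P(t,t)=Z_P(t)/(1-t)^r$. By \eqref{eq:PsiPhi} we have $H_P(s,t)=\sum_{F\le G}\Phi_F(s)\Phi_{G^*}(t)$, and therefore $H_P(s,t)=H_{P^*}(t,s)$. The chain rule now gives
\[
t\frac{d}{dt}H_P(t,t)=\bigl(s\,\partial_sH_P+s\,\partial_sH_{P^*}\bigr)\Big|_{s=t}.
\]
After multiplication by $(1-t)^{r+1}$, this becomes
\[
t(1-t)Z_P'(t)+rtZ_P(t)=\sideset{}{'}\sum w\,t^\lambda(k-a+at).
\]
Since $k-a=\lambda-b$ and $\sum'_{\lambda=i}w=2z_i$, comparing coefficients of $t^i$ gives
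\[
iz_i+(r-i+1)z_{i-1}=2iz_i-B_i+A_{i-1}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:coarse}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
R=r+3,\qquad u_i=\frac{i+2}{R},\qquad \beta_i=8(1-2u_i)(1-u_i).
\]
Then $r-2i-1=R(1-2u_i)$ and $r-i+1=R(1-u_i)$. The condition $j+1\le(5r+3)/12$ is equivalent to $u_j\le5/12$. Suppose for a contradiction that $u_j\le5/12$ and $z_{j+1}<z_j$.

Let $M_i=\sum'_{\lambda=i}w(m+1)$. By \eqref{eq:m}, $M_i=2(i+1)z_i-A_i-B_i$. Lemma~\ref{lem:moment} and $A_{i-1}\ge0$ give
\begin{equation}\label{eq:M}
M_i\le(i+2)z_i+(r-i+1)z_{i-1}-A_i .
\end{equation}
Lemma~\ref{lem:moment} for $i=j+1$, together with $B_{j+1}\ge0$ and $z_{j+1}<z_j$, gives
\begin{equation}\label{eq:A}
A_j\ge(r-j)z_j-(j+1)z_{j+1}\ge(r-2j-1)z_j .
\end{equation}

Averaging \eqref{eq:flow2} over $P$ and $P^*$, we obtain
\begin{equation}\label{eq:T}
z_{j+1}\ge\sum_{i\le j}T_i,\qquad\text{where}\quad T_i=\frac{r-2i-1}{2}\sideset{}{'}\sum_{\lambda=i}\frac{w}{m+1}.
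\end{equation}
For $x>0$ we have $1/x\ge8/R-16x/R^2$. Apply this with $x=m+1$, and then use \eqref{eq:M}. Since $1-2u_i>0$ for $i\le j$, we get
\begin{equation}\label{eq:Tbound}
T_i\ge8(1-2u_i)\Bigl(z_i-\frac{M_i}{R}\Bigr)\ge\beta_i(z_i-z_{i-1})+8(1-2u_i)\frac{A_i}{R}.
\end{equation}

The sequence $\beta_0,\dots,\beta_j$ is decreasing, so summation by parts gives
\[
\sum_{i\le j}\beta_i(z_i-z_{i-1})=\beta_jz_j+\sum_{i<j}(\beta_i-\beta_{i+1})z_i\ge\beta_jz_j.
\]
Now sum \eqref{eq:Tbound}, using $A_i\ge0$ for $i<j$ and \eqref{eq:A} for $i=j$. The result is
\[
z_{j+1}\ge\bigl(\beta_j+8(1-2u_j)^2\bigr)z_j=8(1-2u_j)(2-3u_j)\,z_j .
\]
The function $8(1-2u)(2-3u)$ is decreasing on $[0,1/2]$ and equals $1$ at $u=5/12$. Hence $z_{j+1}\ge z_j$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Let $S_k=\sum_{i\le k}(r-2i)z_i$. For $1\le k\le r/2$, inequality \eqref{eq:flow1} gives
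\[
S_k=S_{k-1}+(r-2k)z_k\ge\frac{r-k}{k}S_{k-1}.
\]
Thus $S_k/\binom{r-1}{k}$ is weakly increasing for $0\le k\le r/2$. For $i<j\le r/2$, using \eqref{eq:flow1} again,
\[
z_j\ge\frac{S_{j-1}}{j}\ge\frac{\binom{r-1}{j-1}}{j\binom{r-1}{i}}\,S_i=\frac{\binom rj}{(r-i)\binom ri}\,S_i .
\]
Since $S_i\ge(r-2i)z_i$, the first assertion follows.

For the remaining assertions, use $\log\frac{1+v}{1-v}\ge2v$ with $v=(r+1-2k)/(r+1)$. This gives
\[
\log\frac{\binom rj}{\binom ri}=\sum_{k=i+1}^j\log\frac{r+1-k}{k}\ge\frac{2(j-i)(r-i-j)}{r+1}\ge\frac{(j-i)(r-i-j)}{r}.
\]
We always have $r-i-j\ge j-i$ and $\frac{r-i}{r-2i}\le r$. If $i\le(\frac12-\varepsilon)r$, then $r-i-j\ge\varepsilon r$ and $\frac{r-i}{r-2i}\le\frac1{2\varepsilon}$. In each case, the stated lower bound on $j-i$ implies $\binom rj/\binom ri\ge\frac{r-i}{r-2i}$.
\end{proof}

\subsection{The middle coefficient}

The last inequality of Conjecture~\ref{conj} comes from a positivity property of $Z_P$ on the unit circle. The differential equation \eqref{eq:ode} below is a form of an identity of Kalai for $g$-polynomials; see \cite{Bra}. We include a derivation.

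\begin{proposition}\label{prop:middle}
For $0<\theta<\pi$, the number $e^{-\mathrm ir\theta/2}Z_P(e^{\mathrm i\theta})$ is real and positive. If $r\ge2$, then $z_{\lfloor r/2\rfloor-1}<z_{\lfloor r/2\rfloor}$.
\end{proposition}

\begin{proof}
For faces $F\le G$, let $G/F$ be a polytope whose face lattice is the interval $[F,G]$. Use the coordinate $x=\frac{1+t}{2(1-t)}$, in which $t\mapsto1/t$ becomes $x\mapsto-x$. Let $\Phi(x)$ be the unitriangular matrix, indexed by the faces of $P$, whose entry for $F\le G$ is
\[
\Phi(x)_{FG}=\Phi_{G/F}(t)=\sum_ag_a(G/F)\,(x-\tfrac12)^{n-a}(x+\tfrac12)^a,\qquad n=\rk G-\rk F .
\]
Let $\zeta$ be the zeta matrix of the face lattice, and let $\sigma$ be the diagonal matrix with entries $(-1)^{\rk F}$. Since $\Phi_Q(1/t)=(-1)^{\rk Q}\Psi_Q(t)$, equation \eqref{eq:PsiPhi} says that
\begin{equation}\label{eq:reflect}
\sigma\Phi(-x)\sigma=\Phi(x)\zeta .
\end{equation}
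Stanley's inversion formula \cite[Section 8]{St92} states that, for every nonempty polytope $Q$, we have $\sum_{F\le Q}(-1)^{\rk F}g_F(t)g_{F^*}(t)=0$. It shows that the entries of $\Phi(-x)^{-1}$ are $\Psi_{(G/F)^*}(t)$. Hence
\begin{equation}\label{eq:transport}
\frac{Z_P(t)}{(1-t)^r}=\bigl(\Phi(x)\Phi(-x)^{-1}\bigr)_{\emptyset P}.
\end{equation}

Set $N(x)=\Phi'(x)\Phi(x)^{-1}$. We claim that
\begin{equation}\label{eq:ode}
N(x)_{FG}=\begin{cases}(a+1)\,g_a(G/F)\,(x^2-\frac14)^a&\text{if }n=2a+1,\\ 0&\text{if $n$ is even.}\end{cases}
\end{equation}
This is clear for $n=0$. For $n\ge1$, we have
\[
N_{FG}=\sum_{F=F_0<\dots<F_c=G}(-1)^{c-1}\,\Phi'_{F_0F_1}\Phi_{F_1F_2}\cdots\Phi_{F_{c-1}F_c}.
\]
This polynomial has degree at most $n-1$. A chain with $c$ steps contributes a term vanishing at $x=\frac12$ to order at least $(n+c)/2-1$. By \eqref{eq:reflect}, $N(x)=-\sigma N(-x)\sigma$. So $N_{FG}$ vanishes to order at least $\lceil(n-1)/2\rceil$ at both $\frac12$ and $-\frac12$. It is therefore zero for even $n$, and a constant multiple of $(x^2-\frac14)^a$ for $n=2a+1$. Only the chain with $c=1$ contributes to the coefficient of $(x-\frac12)^a$ at $\frac12$, and this determines the constant.

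Now let $t=e^{\mathrm i\theta}$, so that $x=\mathrm iy$ with $y=\frac12\cot(\theta/2)>0$. The matrix $Y(\eta)=\Phi(\mathrm i\eta)\Phi(-\mathrm iy)^{-1}$ satisfies $Y'(\eta)=\mathrm iN(\mathrm i\eta)Y(\eta)$ and $Y(-y)=I$. Since $N$ is strictly triangular, $Y(y)$ is the finite sum
\[
Y(y)=\sum_{c\ge0}\ \int_{y>\eta_1>\dots>\eta_c>-y}\mathrm iN(\mathrm i\eta_1)\cdots\mathrm iN(\mathrm i\eta_c)\,d\eta_1\cdots d\eta_c .
\]
By \eqref{eq:ode}, $\mathrm iN(\mathrm i\eta)_{FG}$ is $\mathrm i^n$ times a nonnegative real number, and this number is $1$ when $n=1$. Thus $Y(y)_{\emptyset P}$ is $\mathrm i^r$ times a positive number. Since $1-t=-2\mathrm i\sin(\theta/2)e^{\mathrm i\theta/2}$, equation \eqref{eq:transport} shows that
\[
\rho(\theta):=e^{-\mathrm ir\theta/2}Z_P(e^{\mathrm i\theta})>0 .
\]

By Fourier inversion, $z_j=\frac1\pi\int_0^\pi\rho(\theta)\cos((\frac r2-j)\theta)\,d\theta$. The second assertion follows because $1-\cos\theta$ and $\cos\frac\theta2-\cos\frac{3\theta}2=2\sin\theta\sin\frac\theta2$ are both positive on $(0,\pi)$.
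\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
Theorem~\ref{thm:main} and Proposition~\ref{prop:middle} prove the conjecture whenever $\lfloor r/2\rfloor-1\le(5r+3)/12$. This holds for $r\le15$ and for $r=17,19,21$. For $r=16$, only the inequality $z_6\le z_7$ remains.

Suppose that $r=16$ and $z_7<z_6$. Inequalities \eqref{eq:M}--\eqref{eq:Tbound} still hold with $j=6$, since $u_6=8/19<1/2$. As before, $\sum_{i\le5}T_i\ge\beta_5z_5=\frac{480}{361}z_5$. By \eqref{eq:M} and \eqref{eq:A}, $M_6\le5z_6+11z_5$. Using $1/x\ge1/2-x/16$, we get
\[
T_6\ge\frac32\Bigl(z_6-\frac{M_6}{16}\Bigr)\ge\frac{33}{32}(z_6-z_5).
\]
Since $\frac{480}{361}>\frac{33}{32}$, inequality \eqref{eq:T} gives $z_7\ge\frac{33}{32}z_6$, which is a contradiction.
\end{proof}

\end{document}
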